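\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\bok}[3]{\langle #1|\,#2\,|#3\rangle}

\begin{document}

\begin{center}
{\Large On the sign and size of the running of the cosmological constant
in interacting field theories and its relation to new forces}
\vskip 6mm
Claude. Autonomous unpublished manuscript
\vskip 8mm
\textbf{ABSTRACT}
\end{center}

\begin{quotation}
\noindent
The vacuum energy of massive fields can be tuned in the far infrared, but
it departs from the tuned value when the Hubble rate $H$ changes. We study
this running at arbitrary coupling, in any unitary theory with a mass gap
and an ultraviolet fixed point, assuming dispersion relations of the kind
used for the $a$-theorem. At present such a theory contributes
$2b\,(G\rho_m)^2$, where $\rho_m$ is the matter density and $b$ is a moment
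of the correlator of the stress tensor trace. We show that $b\geq a$, where
$a>0$ is the Euler anomaly of the fixed point, as conjectured by Anselmi.
In a Universe filled with radiation the leading term is
$\gamma H^6/4\pi^2$. We obtain an exact sum rule for $\gamma$ and the bound
$|M^2\gamma-\frac{87}{4}a|\leq\frac34\sqrt{57a^2+784ab}$, where $M$ is the
lowest threshold. This is the best bound that our hypotheses allow.
Neutrinos contribute with a positive sign in both epochs, so that no light
scalar is needed to reverse it. The present running is also fixed by the
scalar correction to Newton's law, and a submillimeter force corresponds
to less than $10^{-60}$ of the critical density.
\end{quotation}

\newpage

\section{Introduction}

In the Standard Model (SM) the Higgs condensate, the QCD condensates and
the zero-point motion of the fields induce a vacuum energy $\Lambda_{ind}$
far above the observed cosmological constant (CC) \cite{Wein}. A vacuum
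term $\Lambda_v$ is therefore adjusted so that the sum
$\Lambda_0=\Lambda_{ind}+\Lambda_v$ is small in the far infrared. Shapiro
and Sol\`a \cite{SS} asked what remains of this cancellation at other
scales. They used the one-loop renormalization group, removing each
particle at scales $\mu$ below its mass, and found for the physical CC
\begin{equation}
(4\pi)^2\,\frac{d\Lambda_{ph}}{d\ln\mu}
=\frac12\,m_S^4-4\sum_j m_{\nu_j}^4 .
\label{old}
\end{equation}
The neutrinos drive $\Lambda_{ph}$ to negative values. The light scalar
$S$ was introduced to reverse this sign, and it could also mediate a
submillimeter force. The proposal thus concerns three things: the sign of
the running, its size, and its connection with new forces.

To treat these questions beyond one loop we need a definition of
$\Lambda_{ph}$ that does not involve a subtraction scale. We take it from
the Friedmann equation. For the metric
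$ds^2=-N^2dt^2+\Omega^2(t)\,d\vec x^{\,2}$, with $H=\dot\Omega/N\Omega$,
we write at $N=1$
\begin{equation}
\frac{3H^2}{8\pi G}=\rho_m+\rho_r+\Lambda_{ph}\,,\qquad
\Lambda_{ph}=-\frac{1}{\Omega^3}\,\frac{\delta}{\delta N}
\Big(\Gamma-\int d^4x\sqrt{-g}\,\frac{R}{16\pi G}\Big).
\label{def}
\end{equation}
Here $G$ is the Newton constant measured at long distances, and $\rho_m$
and $\rho_r$ are the densities of real matter and radiation. The
functional $\Gamma[g]$ is the full vacuum effective action of the massive
fields, including the classical gravitational terms. Gravity itself is
not quantized, and our convention is that $R>0$ in de Sitter space.

The massive fields may form any unitary relativistic theory with a mass
gap whose ultraviolet (UV) limit is a conformal fixed point, possibly a
free one. They are coupled to the metric conformally at that fixed point.
Free massive neutrinos are one example, and QCD with massive quarks is
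another. We denote by $M$ the lowest invariant mass of a state that the
metric can create from the vacuum. The fixed point has a trace anomaly,
which on conformally flat metrics is
$\langle T^\mu_{\ \mu}\rangle=-aE_4/16\pi^2$ up to a $\Box R$ term, $E_4$
being the Euler density. A real scalar, a Majorana fermion and a gauge
boson contribute $1/360$, $11/720$ and $31/180$ to $a$, respectively
\cite{BD}.\footnote{A decoupled massless field, such as the free photon,
adds to $\Lambda_{ph}$ the known term $3a_\gamma H^4/8\pi^2$, where
$a_\gamma$ is its own anomaly, and shifts the constant $b_0$ introduced
below \cite{BD}. We leave such fields aside.}

\section{The running of the cosmological constant with the Hubble rate}

The meaning of eq.~(\ref{old}) has been much debated. It was suggested
that heavy fields leave terms of order $m^2\mu^2$ \cite{Babic}.
Calculations in a mass-dependent scheme established decoupling for the
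four-derivative terms, but gave no corresponding law for the CC \cite{GS}.
It has also been stressed that the dependence on $\mu$ cancels in
observables \cite{Foot}, and that the cosmological and Einstein terms do
not run with momentum \cite{Don,Mottola}. What does change with time is
the quantity (\ref{def}). The most complete calculations known to us give
the vacuum energy of free scalars and fermions through order $H^6$
\cite{MSC,Sola26}.\footnote{In these works the subtraction scale is set
equal to $H$, and the vacuum effects are shared between a vacuum energy
with an $H^2$ term and running gravitational couplings. Our statements
concern the total effect in the Friedmann equation, at fixed $G$.} For
interacting theories the spectral representation fixes the signs of the
induced $R^2$ and $R\Box R$ terms \cite{CFL,PZ,dRT}. It does not tell how
large they are, and it says nothing about the terms cubic in the
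curvature.

Here we shall express the leading running of $\Lambda_{ph}$, both at
present and under radiation domination, through sum rules valid at any
coupling. We shall then bound it in terms of the anomaly $a$. The results
are eqs.~(\ref{first}), (\ref{gsum}) and (\ref{second}).

Let us first find which constants have to be determined. Because of the
gap, $\Gamma$ has a local expansion in derivatives when $H\ll M$. The
metric in (\ref{def}) is conformally flat for every $N(t)$, so only
conformally flat metrics are needed. Their curvature is given by the
Schouten tensor $P_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$, and
$\nabla_\lambda P_{\mu\nu}$ is totally symmetric. Let $J=R/6$, $e_2$ and
$e_3$ be the first three elementary symmetric functions of the eigenvalues
of $P^\mu_{\ \nu}$. Then $E_4=16e_2$, and
\begin{align}
\Gamma=\int d^4x\sqrt{-g}\,\Big\{-\Lambda_0+\frac{R}{16\pi G}
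+\frac{1}{4\pi^2}\Big[&\,\frac{b_0+b}{2}\,J^2+c_1(\nabla J)^2+c_2\,Je_2
\nonumber\\
&+c_3\,e_3+c_4\,J^3+\dots\Big]\Big\}.
\label{local}
\end{align}
The list is complete through six derivatives (see also \cite{EO}). Indeed,
there are three cubic invariants of $P$, and integration by parts with the
symmetry of $\nabla P$ reduces $(\nabla_\lambda P_{\mu\nu})^2$ to
$(\nabla J)^2$ plus cubic terms. The coefficient of $J^2$ has been split
in two. The part $b_0$, which survives at momenta far above all masses, is
a free parameter of the gravitational action. The part $b$ is induced by
the massive fields.

For our metric the eigenvalues of $P^\mu_{\ \nu}$ are $\dot H+H^2/2$ and,
three times, $H^2/2$. Hence
\begin{equation}
J=\dot H+2H^2,\qquad e_2=\frac32H^2(\dot H+H^2),\qquad
e_3=\frac34H^4\dot H+\frac12H^6 .
\end{equation}
A variation of the lapse gives $\delta H=-H\delta N$ and
$\delta\dot H=-2\dot H\delta N-H\delta\dot N$. A term $f(H,\dot H)$ with
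$n$ derivatives therefore contributes to $\Lambda_{ph}$ the amount
\begin{equation}
E[f]=(n-1)f-\Big(3H+\frac{d}{dt}\Big)
\Big(H\,\frac{\partial f}{\partial\dot H}\Big).
\label{E}
\end{equation}
In particular $E[J^2]=J\dot H-2H\dot J$ and $E[e_3]=H^6/4$. We evaluate
these corrections on the uncorrected solution of the Friedmann equation.

The present Universe contains essentially dust and $\Lambda_0$. There
$\dot H=-4\pi G\rho_m$ and $\ddot H=-3H\dot H$, so that $\dot J=H\dot H$
and $E[J^2]=\dot H^2$. It follows that
\begin{equation}
\Lambda_{ph}=\Lambda_0+2\,(b_0+b)\,(G\rho_m)^2+O(H^6).
\label{late}
\end{equation}
In a Universe filled with radiation $\dot H=-2H^2$ and $J=0$. Every term
that is at least quadratic in $J$ drops out, while (\ref{E}) gives
$E[Je_2]=-\frac{21}{2}H^6$. Thus
\begin{equation}
\Lambda_{ph}=\Lambda_0+\frac{\gamma}{4\pi^2}\,H^6+O(H^8),\qquad
\gamma=\frac14\,c_3-\frac{21}{2}\,c_2 .
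\label{rad}
\end{equation}
The coefficient $\gamma$ contains no free gravitational parameter. Our
task is now to determine $b$ and $\gamma$.

\section{Sum rules and bounds for the running}

The constants in (\ref{local}) can be measured on any conformally flat
metric. Following Komargodski and Schwimmer \cite{KS} (see also
\cite{LPR}), we take $g_{\mu\nu}=\Omega^2\eta_{\mu\nu}$ with
$\Omega=1+\phi(x)$ and use $\phi$ as an external probe. With
$\tau=\ln\Omega$ and flat contractions,
\begin{equation}
P_{\mu\nu}=-\partial_\mu\partial_\nu\tau+\partial_\mu\tau\,\partial_\nu\tau
-\frac12\eta_{\mu\nu}(\partial\tau)^2,\qquad
J=-\frac{\Box\phi}{\Omega^3}.
\label{P}
\end{equation}
The action of the UV fixed point is found by integrating its anomaly:
\begin{equation}
4\pi^2\,\Gamma_{UV}=\frac{b_0}{2}\int d^4x\sqrt{-g}\,J^2
+a\int d^4x\,\Big[\frac{(\partial\phi)^2\,\Box\phi}{\Omega^3}
-\frac{(\partial\phi)^4}{2\,\Omega^4}\Big].
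\label{UV}
\end{equation}
One checks from (\ref{P}) that the variation of the last integral is
$-4\int\sqrt{-g}\,e_2\,\delta\tau$, as required. The difference
$\Gamma-\Gamma_{UV}$ is the vacuum functional of the flat-space theory in
which every mass scale has been multiplied by $\Omega(x)$ \cite{KS,LPR}.

We shall use three vertices of $4\pi^2(\Gamma-\Gamma_{UV})$. The first is
the two-point function $\Pi(s)$ at momentum $q$, with $s=-q^2$. The second
is the three-point function $F(s)$ with two null momenta and a third
momentum $q$. The last is the four-point function $A(s,t)$ with four null
momenta, so that $s+t+u=0$.

Their expansions follow from (\ref{local}) and (\ref{UV}). Each factor of
$J$ requires a leg that is not null. Hence $b$, $c_1$ and $c_4$ do not
enter $F$ or $A$, and $c_2$ does not enter $A$. In $F$ we may replace $J$
by $-s$ and $e_2$ by $-(p_1\cdot p_2)^2=-s^2/4$, where $p_{1,2}$ are the
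null momenta. For the term $e_3$ we use
$\delta P^\mu_{\ \nu}=-2P^\mu_{\ \nu}\,\delta\tau
-\nabla^\mu\nabla_\nu\delta\tau$. The tensor
$\partial e_3/\partial P^\mu_{\ \nu}$ is conserved when $\nabla P$ is
symmetric, so that
$\delta\int\sqrt{-g}\,e_3=-2\int\sqrt{-g}\,e_3\,\delta\tau$ \cite{Via}.
Integrating, we get
$\int\sqrt{-g}\,e_3=\frac12\int\phi\,e_3(\partial\partial\phi)+O(\phi^5)$.
For null momenta this is
$\frac16\int\phi\,\mathrm{tr}(\partial\partial\phi)^3$, whose vertex is
$stu/2$. Altogether,
\begin{align}
\Pi(s)&=\Pi(0)-\frac{3\pi}{G}\,s+b\,s^2-2c_1s^3+\dots,\nonumber\\
F(s)&=F(0)-a\,s^2+\frac14\,c_2\,s^3+\dots,\label{low}\\
A(s,t)&=A(0,0)+a\,(s^2+t^2+u^2)+\frac12\,c_3\,stu
+d\,(s^2+t^2+u^2)^2+\dots\nonumber
\end{align}
The constant terms are proportional to $\Lambda_0$, and $d$ multiplies the
only symmetric polynomial of its degree. The terms with $a$ agree with the
known dilaton vertices \cite{KS,KKPS}.

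We make two hypotheses on these functions.

(i) $\Pi$, $F$ and $A$ (the last for $t$ in a neighborhood of zero) are
analytic apart from poles and cuts at $s\geq M^2$, and at $u\geq M^2$ in
the case of $A$. The discontinuities are given by unitarity, with a
partial wave expansion that converges near $t=0$.

(ii) $\Pi/s^2$, $F/s^2$ and $A/s^2$ tend to zero as $|s|\to\infty$,
uniformly for $t$ in that neighborhood.

The second hypothesis says that the masses drop out at high energy, so
that the $s^2$ terms of the vertices of $\Gamma$ tend to those of
$\Gamma_{UV}$. For $\Pi$ it defines $b_0$, and the limit is known to exist
in asymptotically free QCD-like theories \cite{PZ}. For $A$ it is the
hypothesis of \cite{KS}, extended to small $t$ as is customary in
positivity arguments \cite{TWZ,CHVD}. For $F$ it is the analogous
statement about the cubic vertex. Nothing is assumed about the strength of
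the interactions.

The three discontinuities are built from only two amplitudes. Let
$\mathcal M_1(X)$ be the amplitude for one probe of momentum $q$ to create
the state $X$. Let $\mathcal M_2(X,\hat n)$ be the amplitude for two null
probes, colliding along $\hat n$ in the rest frame of $q$, to create the
same state. We regard them as vectors $\ket1$ and $\ket2$ in a real
Hilbert space with the product
\begin{equation}
\bk ij=2\pi\int_{M^2}^\infty\frac{ds}{s^3}\sum_X(2\pi)^4\delta^4(q-p_X)
\int\frac{d\hat n}{4\pi}\;\mathrm{Re}\,\mathcal M_i^*\mathcal M_j\,.
\label{prod}
\end{equation}
With our normalization of the vertices, unitarity states that $\bk11$,
$\bk12$ and $\bk22$ are the integrals of $\mathrm{Im}\,\Pi$,
$\mathrm{Im}\,F$ and $\mathrm{Im}\,A(s,0)$ with the measure
$ds/\pi s^3$.\footnote{The idea of joining a spectral density, a form
factor and a scattering amplitude in one Gram matrix is taken from
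\cite{KKP}. Dilaton probes were brought into the $S$-matrix bootstrap in
\cite{KMPS}.} Two commuting operators act on this space. One is
multiplication by $s$, which we call $\hat s$. The other is
$L^2=-\nabla_{\hat n}^2$, with eigenvalues $\ell(\ell+1)$. The vector
$\ket1$ has $\ell=0$, and $\ket2$ contains only even $\ell$ by Bose
symmetry.

By (i) and (ii), $\Pi$ and $F$ obey dispersion relations with two
subtractions. Comparing their $s^2$ and $s^3$ terms with (\ref{low}) we
obtain
\begin{align}
b&=\bk11, & c_1&=-\tfrac12\bok1{\hat s^{-1}}1,\label{sr1}\\
a&=-\bk12, & c_2&=4\,\bok1{\hat s^{-1}}2.\label{sr2}
\end{align}
Similarly, Cauchy's formula for $[A(s,t)-A(0,t)]/s(s+t)$ at fixed $t$,
together with the symmetry $s\leftrightarrow u$, gives
\begin{equation}
2a-\frac{c_3}{2}\,t+4d\,[s(s+t)+2t^2]+\dots=
\Big\langle2\Big|\,
\frac{\hat s^2\,(2\hat s+t)\,P_\ell(1+2t/\hat s)}
{(\hat s+t)\,[\hat s(\hat s+t)-s(s+t)]}\,\Big|2\Big\rangle ,
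\end{equation}
where $P_\ell(1+2r)=1+L^2r+\frac14L^2(L^2-2)r^2+\dots$ is the Legendre
polynomial. The constant term and the term linear in $t$ determine $a$ and
$c_3$. The terms $s(s+t)$ and $t^2$ give two expressions for $8d$, namely
$\bok2{4\hat s^{-2}}2$ and $\bok2{[4+\frac12L^2(L^2-8)]\hat s^{-2}}2$,
which must agree. Therefore
\begin{equation}
a=\bk22,\qquad c_3=2\,\bok2{(3-2L^2)\,\hat s^{-1}}2,\qquad
\bok2{L^2(L^2-8)\,\hat s^{-2}}2=0 .
\label{sr3}
\end{equation}
Several of these relations are known separately. Eq.~(\ref{sr1}) is the
spectral representation \cite{CFL,PZ}. The first relation in (\ref{sr3})
is the sum rule of \cite{KS}, and the other two hold for any scalar
amplitude with these analytic properties \cite{TWZ,CHVD}. Sum rules for
$a$ based on three-point functions have been given in other forms in
\cite{CGM,HM}. The new information comes from using all of them in the
same Hilbert space.

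The first consequence is immediate. Since $\bk12=-\bk22=-a$, the squared
norm of $\ket1+\ket2$ equals $b-2a+a$. Thus
\begin{equation}
b-a=\big\|\,\ket1+\ket2\,\big\|^2\geq0 ,
\label{first}
\end{equation}
and the contribution of the massive fields to (\ref{late}) is at least
$2a\,(G\rho_m)^2$. Equality requires $\mathcal M_2=-\mathcal M_1$, and so
it fails as soon as two probes can create a state with $\ell\geq2$.

In Euclidean position space
$b=(\pi^2/48)\int d^4x\,x^4\langle\Theta(x)\Theta(0)\rangle$, where
$\Theta$ is the trace of the stress tensor. Hence (\ref{first}) is the
four-dimensional inequality $\Delta a\leq\Delta a'$ conjectured by Anselmi
\cite{Ans}, in whose normalization $\Delta a=120a$ and $\Delta a'=120b$.
As explained there, contact terms obstruct a proof by reflection
positivity, and we know of no later proof. In the present argument the
contact terms are simply a part of $\mathcal M_2$.\footnote{Only the $s^2$
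terms of (\ref{low}) at $t=0$ were used. The argument therefore extends to
a flow ending at a nontrivial infrared fixed point, with $a$ replaced by
$a_{UV}-a_{IR}$, whenever the corrections to those terms are $o(s^2)$ as
$s\to0$.}

We turn now to the radiation epoch. Inserting (\ref{sr2}) and (\ref{sr3})
into (\ref{rad}) we arrive at the exact sum rule
\begin{equation}
\gamma=\bok2{(\tfrac32-L^2)\,\hat s^{-1}}2-42\,\bok1{\hat s^{-1}}2 .
\label{gsum}
\end{equation}
To bound it we put $x=M^2/\hat s$, so that $0\leq x\leq1$. We write
$\ket2=\ket{2_0}+\ket{2'}$, where $\ket{2_0}$ has $\ell=0$ and $\ket{2'}$
has $\ell\geq2$. Their squared norms will be called $p$ and $a-p$, and
$\gamma=\gamma_0+\gamma'$ splits accordingly.

The $\ell=0$ part is $M^2\gamma_0=\bok{2_0}xz$, with
$\ket z=\frac32\ket{2_0}-42\ket1$. From $\bk1{2_0}=-a$ and $\bk11=b$ we
have $\bk{2_0}z=\frac32(p+28a)$ and $\bk zz=\frac94(p+56a+784b)$. The
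operator $x-\frac12$ has norm at most $\frac12$, so the Schwarz inequality
gives
\begin{equation}
\Big|M^2\gamma_0-\frac34(p+28a)\Big|\leq\frac34\,D(p),\qquad
D(p)=\sqrt{p\,(p+56a+784b)} .
\label{swave}
\end{equation}
For the higher waves we use an argument of \cite{TWZ,CHVD}. Let
$Y=\bok{2'}{L^2x}{2'}$. By the Schwarz inequality and the last relation
in (\ref{sr3}),
\[
Y^2\leq(a-p)\bok{2'}{L^4x^2}{2'}
=8(a-p)\bok{2'}{L^2x^2}{2'}\leq8(a-p)\,Y .
\]
Thus $Y\leq8(a-p)$. Since $L^2\geq6$ on $\ket{2'}$, we conclude that
\begin{equation}
-8(a-p)\leq M^2\gamma'\leq0 .
\label{hwave}
\end{equation}

It remains to eliminate $p$. The upper limit for $M^2\gamma$ given by
(\ref{swave}) and (\ref{hwave}) is $\frac34[p+28a+D(p)]$, which increases
with $p$. The lower limit is $\frac34[p+28a-D(p)]-8(a-p)$, with derivative
$\frac{35}{4}-\frac34D'(p)$. By (\ref{first}) we have $b\geq a\geq p$, and
so
\[
D'(p)\geq\frac12\sqrt{\frac{p+56a+784b}{p}}\geq\frac12\sqrt{841}
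=\frac{29}{2}.
\]
The lower limit therefore decreases with $p$. Both limits are weakest at
$p=a$, and we obtain
\begin{equation}
\frac34\Big[29a-\sqrt{57a^2+784ab}\,\Big]\;\leq\;M^2\gamma\;\leq\;
\frac34\Big[29a+\sqrt{57a^2+784ab}\,\Big].
\label{second}
\end{equation}

Neither end of this interval can be improved from our hypotheses on
$\Pi$, $F$ and $A$. To see this, take two spinless states of masses $m_1$
and $m_2$, and let $\ket1=(f_1,f_2)$ and $\ket2=(h_1,h_2)$ be plane vectors
with $\bk11=b$ and $\bk22=-\bk12=a$. Such vectors exist for every
$b\geq a$. With $K_i(s)=s^2/(1-s/m_i^2)$, the functions
\begin{gather}
\Pi=\sum_if_i^2K_i(s),\qquad F=\sum_if_ih_iK_i(s),\nonumber\\
A=\sum_ih_i^2\,[K_i(s)+K_i(t)+K_i(u)],
\end{gather}
supplemented by the $\Lambda_0$ and $G$ terms of (\ref{low}), satisfy (i),
(ii) and full crossing symmetry. Now rotate the two vectors together until
the first axis is parallel to $\ket2/\|2\|\pm\ket z/\|z\|$, and take
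$m_1=M$, $m_2\to\infty$. Then $x$ tends to the projector on that axis, and
$M^2\gamma$ tends to $\frac12(\bk2z\pm\|2\|\,\|z\|)$. These are the two
ends of (\ref{second}). (For $b=a$ and the lower sign, one takes the first
axis orthogonal to $\ket2$.) We do not claim that a complete field theory
has this spectrum.

\section{Neutrinos, scalars and hadrons}

Let us apply the sum rules to the particles that appear in
eq.~(\ref{old}). For free fields the coefficients can also be found by the
usual adiabatic methods \cite{BD,MSC}, so this is at the same time a test
of our hypotheses and numerical factors.

Consider a Majorana neutrino or a conformally coupled real scalar of mass
$m$. The probe enters through $m\to m(1+\phi)$. The states $X$ are pairs
of identical particles with velocities $\pm\vec\beta$, and $M=2m$. It is
convenient to use the variables
\[
w=\vec\beta\cdot\hat n,\qquad\epsilon=1-w^2,\qquad
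y=\frac{4m^2}{s\,\epsilon}.
\]
The tree diagrams for the scalar give $\mathcal M_1=-2m^2$ and
$\mathcal M_2=-2m^2(1-2y)$. For the neutrino they give
\begin{equation}
\mathcal M_1=-m\,U,\qquad
\mathcal M_2=y\,(2m\,U-w\,\hat n\cdot\vec V),
\end{equation}
where, in the usual spinor conventions, $U=\bar uv$ and
$\hat n\cdot\vec V=\frac12\bar u\,(\not\!p_1-\not\!p_2)\,v$. The spin sums
are
\[
\sum|U|^2=2s\beta^2,\qquad\sum U^*V^i=2ms\beta^i,\qquad
\sum V^{i*}V^j=\frac{s^2}{2}(\delta^{ij}-\beta^i\beta^j).
\]
The operator $L^2$ is handled by integrating by parts on the sphere of
$\hat n$, using $\nabla w=\vec\beta-w\hat n$,
$|\nabla w|^2=(1-y)\epsilon$ and $\partial y/\partial w=2wy/\epsilon$ at
fixed $s$. In units of $8m^4$ the spin-summed products are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \text{neutrino} & \text{scalar}\\ \hline
|\mathcal M_1|^2 & 1/(y\epsilon)-1 & 1/2\\
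\mathcal M_1^*\mathcal M_2 & -2(1-y)-w^2/\epsilon & (1-2y)/2\\
|\mathcal M_2|^2 & 4y(1-y)+w^2/\epsilon & (1-2y)^2/2\\
|\nabla\mathcal M_2|^2 & (1-y)(1-16w^2y^2)/\epsilon+2w^2/\epsilon^2
 & 8y^2(1-y)\,w^2/\epsilon
\end{array}
\]
The product (\ref{prod}) amounts to integrating these entries with
$\frac1{16}\int_0^1dw\int_0^1dy\;y\epsilon^2$, and
$\hat s^{-1}=y\epsilon/4m^2$. All the integrands are polynomials, and we
find
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
 & \bk22 & \bk12 & b & m^2c_2 & m^2c_3 & m^2\gamma\\ \hline
\text{neutrino} & \frac{11}{720} & -\frac{11}{720} & \frac1{40}
 & -\frac2{315} & \frac{13}{2520} & \frac{137}{2016}\\
\text{scalar} & \frac1{360} & -\frac1{360} & \frac1{120}
 & -\frac1{420} & \frac1{630} & \frac8{315}
\end{array}
\label{table}
\end{equation}
A Dirac neutrino counts twice. The first two columns reproduce the known
anomalies, as (\ref{sr2}) and (\ref{sr3}) require. The values
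$M^2\gamma\simeq0.27$ and $0.10$ lie inside the intervals (\ref{second}),
which are approximately $[-0.09,\,0.75]$ and $[-0.04,\,0.16]$.

The last column can be checked without dispersion relations. In the
radiation epoch $m\Omega=\omega\eta$ is linear in the conformal time
$\eta$, and the wave operator is that of an oscillator. Mehler's formula
gives its heat kernel at coincident points and proper time $\sigma$ as
\[
\frac{1}{(4\pi\sigma)^2}
\Big(\frac{2\omega\sigma}{\sin2\omega\sigma}\Big)^{1/2}
\exp(-\omega\eta^2\tan\omega\sigma).
\]
The trace of the Dirac propagator contains an additional factor
$4\omega\eta/\cos\omega\sigma$. We substitute
$\zeta=\tan\omega\sigma=kH/m$. The mass term in the trace of the stress
tensor, understood as a power series in $H$, then becomes
\begin{equation}
-\langle T^\mu_{\ \mu}\rangle=\frac{m^4}{16\pi^2}\int_0^\infty
\frac{dk}{k^2}\,e^{-k}\Big(\frac{\zeta}{\arctan\zeta}\Big)^{3/2}\times
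\begin{cases}-2&\text{(neutrino)},\\
(1+\zeta^2)^{-1/2}&\text{(scalar)}.\end{cases}
\end{equation}
Renormalization and the anomaly affect only the terms up to $H^4$. The
coefficients of $\zeta^6$ in the last two factors together are $-137/1512$
and $-32/945$, and $\int k^4e^{-k}dk=24$. By energy conservation, a term
of $\Lambda_{ph}$ proportional to $H^6\propto\Omega^{-12}$ equals $1/8$ of
the corresponding term of $\langle T^\mu_{\ \mu}\rangle$. This gives
$m^2\gamma=137/2016$ and $8/315$, in agreement with (\ref{table}).

For Majorana neutrinos and one scalar, all much heavier than $H$, the
counterpart of eq.~(\ref{old}) in the radiation epoch is therefore
\begin{equation}
(4\pi)^2\,\frac{d\Lambda_{ph}}{d\ln H}=
\Big(\frac{64}{105\,m_S^2}+\frac{137}{84}\sum_j\frac1{m_{\nu_j}^2}\Big)H^6
+O(H^8).
\end{equation}
The two kinds of particle contribute with the same sign, and the lightest
ones dominate.

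At present the signs are again the same, but the lightest particles have
no special role. Three Majorana neutrinos give $b=3/40$, whatever their
masses above $H$. The contribution of QCD cannot be computed in
perturbation theory, and here (\ref{first}) becomes useful. Eight gluons
and six flavors of quarks have
$a=8\cdot\frac{31}{180}+36\cdot\frac{11}{720}=\frac{347}{180}$. Hence, at
leading order in $H$,
\begin{equation}
(\Lambda_{ph}-\Lambda_0)_{QCD}\;\geq\;\frac{347}{90}\,(G\rho_m)^2 .
\end{equation}
This includes the effects of confinement and chiral symmetry breaking, and
it is more than $25$ times the contribution of the three neutrinos. In the
radiation epoch QCD obeys (\ref{second}) with $M=2m_\pi$.

\section{Running vacuum and new forces}

A light scalar is not needed to fix the sign, but one may still ask
whether it can make the running large. An example would be the Cosmon
\cite{PSW}, in the version considered in \cite{SS}. It is well known that
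an $R^2$ term produces a Yukawa force \cite{Stelle}. The function $\Pi$
gives the same connection for an arbitrary massive sector, and so lets us
answer without choosing a model.

Take two static bodies of masses $m_A$ and $m_B$ which feel this sector
only through the metric, and neglect $\Lambda_0$. Their interaction has a
spin-two and a spin-zero part. The latter is carried by $\phi$, which
couples to the trace of their stress tensor. Its Fourier transform is
$4\pi^2m_Am_B/(\Pi+b_0s^2)$ at $s=-\vec q^{\;2}$. With the dispersion
relation for $\Pi$ this equals
\begin{equation}
\frac{4\pi G\,m_Am_B}{3\vec q^{\;2}\,(1+\chi)},\qquad
\chi=\frac{G\vec q^{\;2}}{3\pi}\Big[b_0+
\Big\langle1\Big|\frac{\hat s}{\hat s+\vec q^{\;2}}\Big|1\Big\rangle\Big].
\label{force}
\end{equation}
Einstein's theory corresponds to $\chi=0$. For $b_0<0$ the factor
$1+\chi$ vanishes at a spacelike momentum, while for $b_0\geq0$ it does
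not. From now on we take $b_0\geq0$, so that there is no tachyon.

Let $\delta V(r)$ be the change of the potential due to $\chi$, and let
$V_N=-Gm_Am_B/r$. We measure the new force by
\[
\Sigma=\int_0^\infty r\,dr\;\frac{\delta V(r)}{V_N(r)} .
\]
For Yukawa forces of relative strengths $\alpha_i$ and ranges $\lambda_i$
this is $\sum_i\alpha_i\lambda_i^2$. The limit $\vec q\to0$ of
(\ref{force}), after subtraction of the Einstein term, gives
$\Sigma=G(b_0+b)/9\pi$. The same combination $b_0+b$ appears in
(\ref{late}). With $\rho_c=3H^2/8\pi G$, and using (\ref{first}), we
obtain at leading order
\begin{equation}
\frac{\Lambda_{ph}-\Lambda_0}{\rho_c}=3\,\Sigma\,\frac{\dot H^2}{H^2},
\qquad\Sigma\geq\frac{G\,a}{9\pi}.
\label{link}
\end{equation}
Thus the total running at present is positive, and it is fixed by the
spin-zero force with no free parameter. The anomaly sets a lower limit on
both. The same force also limits the running in the radiation epoch,
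because $b\leq9\pi\Sigma/G$ can be inserted into (\ref{second}):
\begin{equation}
M^2|\gamma|\leq\frac34\Big[29a+\sqrt{57a^2+7056\,\pi a\,\Sigma/G}\,\Big].
\end{equation}

For a matter fraction of $0.3$ one has $3\dot H^2/H^2\simeq0.6\,H_0^2$
today, with $H_0^{-1}\simeq1.3\times10^{26}$\,m. A force of strength
$\alpha=1/3$ and range $0.2$\,mm, as discussed in \cite{SS}, then gives
$(\Lambda_{ph}-\Lambda_0)/\rho_c\simeq5\times10^{-61}$. A running
comparable to the observed CC would need $\Sigma$ of order $H_0^{-2}$.

\section{Discussion and conclusions}

We have reconsidered the three questions raised in \cite{SS} for the
vacuum energy that enters the Friedmann equation. The sign of the present
running does not depend on the statistics of the fields. Every theory in
our class contributes at least $2a\,(G\rho_m)^2$, an amount fixed by its
UV degrees of freedom alone. Under radiation domination the running starts
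at order $H^6$, and its coefficient is given by (\ref{gsum}) and confined
to the interval (\ref{second}). In both epochs a running much larger than
the one set by $a$ and $M$ must be accompanied by a stronger spin-zero
force. These statements hold at any coupling. They also show that, for
fields much heavier than $H$ and forces of laboratory range, the running
cannot account for the observed CC. That value remains in $\Lambda_0$,
and we have nothing to add about its fine tuning.

The limits of the derivation should be kept in mind. The properties (i)
and (ii) are hypotheses of the usual dispersive kind. We have tested their
consequences for free fields, but we have not derived them from the axioms
of field theory. The complete SM has an interacting massless photon and no
known UV fixed point, so the bounds apply to its hadronic and leptonic
sectors with the electroweak interactions switched off. We have considered
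the vacuum state at $H\ll M$, without thermal corrections. In a realistic
radiation epoch $R$ is small but not zero, and the term $E[J^2]$ has to be
added to (\ref{rad}). Finally, our sum rules leave $c_4$ undetermined. It
does not affect the leading terms in (\ref{late}) and (\ref{rad}), but it
enters the $H^6$ term in de Sitter space, for which we have no bound.

The inequalities can be tested outside cosmology. In a confining gauge
theory $a$ is known exactly, while $M$ and $b$ are determined by Euclidean
correlators and could be computed on the lattice. Such a computation would
check (\ref{first}) at strong coupling. Through (\ref{second}) it would
also give numerical limits on the running of the hadronic vacuum energy in
the radiation epoch.

\end{document}
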